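\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\etal}{\textit{et al}.}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Achieving nearly the square of the optimal dilation by adding $k$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We are given a graph on $n$ points of a metric space, and may add $k$ edges in order to minimise its dilation. Let $t^*$ be the optimum. The best known guarantee is dilation $O(k\,t^*)$, which can be linear in $n$ even when $t^*$ is a constant. For every fixed $\varepsilon>0$, we give a polynomial time algorithm that adds at most $k$ edges and achieves dilation $O(n^{\varepsilon}(t^*)^2)$. The exponent $2$ is optimal unless $\textsc{P}=\textsc{NP}$. As a consequence, we obtain an $O(n^{1/2+\varepsilon})$-approximation for the minimum dilation graph with any prescribed number of edges, in any metric space. A sublinear ratio for general point sets was previously known only for spanning trees in the Euclidean plane.
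\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ points in a metric space with distance function $d$, and let $G=(V,E)$ be a graph in which each edge $uv$ has length $d(u,v)$. The \emph{dilation} of $G$ is the largest ratio, over all pairs of points, between their shortest path distance in $G$ and their distance in the metric. Networks are more often extended than rebuilt, so it is natural to ask how a limited number of new edges should be spent. The question is one of the open problems in the book of Narasimhan and Smid~\cite{NS}.

\begin{problem}\label{problem:1}
Given a metric graph $G$ and an integer $k$, find a set $S$ of at most $k$ edges that minimises the dilation of $G\cup S$. We denote the minimum by $t^*$, and assume that it is finite.
\end{problem}

The case $k=1$ can be solved exactly~\cite{FGG,WN}. For general $k$, Gudmundsson and Wong~\cite{GW} showed that a greedy algorithm is a $(1+\varepsilon)(k+1)$-approximation, and that their analysis is tight. Later work has changed the question in one of two ways. Buchin~\etal~\cite{BBGW} exceed the budget, and obtain dilation $O(r\,t^*)$ with $O(k^{1+1/r})$ edges. Banik~\etal~\cite{Banik} study the parameterised complexity for unweighted graph metrics.

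One reason for the lack of progress is that Problem~\ref{problem:1} contains a well-known special case. If $G$ is empty and $k=n-1$, it asks for the minimum dilation spanning tree. Eppstein~\cite{Epp} asked whether this tree can be approximated, and Aronov~\etal~\cite{Aronov} asked the same for any number of edges. The minimum spanning tree has dilation at most $n-1$. For unweighted graph metrics there is an $O(\log n)$-approximation~\cite{EP,DK}. For metrics of spread $\Phi$, B\u{a}doiu~\etal~\cite{BIS} obtain dilation $(t^*\log n)^{O(\sqrt{\log\Phi})}$. Very recently, de Berg~\etal~\cite{dB} gave an $O(n^{14/15}\log^3 n)$-approximation in the Euclidean plane. To our knowledge, no sublinear ratio has been published for trees in general metrics, or for arbitrary budgets.

In this paper we determine, up to a factor of $n^\varepsilon$, which function of the optimum can be achieved in polynomial time. Our algorithm respects the budget and achieves dilation $O(n^\varepsilon(t^*)^2)$, for every metric, every initial graph and every $k$ (Theorem~\ref{thm:main}). When $G$ is empty this gives an $O(n^{1/2+\varepsilon})$-approximation for every number of edges (Theorem~\ref{thm:sqrt}). We also show that it is \textsc{NP}-hard to distinguish $t^*=O(t)$ from $t^*=\Omega(t^2)$ (Theorem~\ref{thm:hard}). Most of the work goes into the following promise version.

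\begin{problem}\label{problem:2}
Given $G$, $k$ and a number $t\le 2n^2$ with $t^*\le t$, find at most $k$ edges that bring the dilation down to $O(n^\varepsilon t^2)$.
\end{problem}

We process the distance scales in increasing order, as in~\cite{BIS,dB}. The main difficulty is that we cannot waste a single edge. The analysis therefore maintains a \emph{certificate}, which starts as an optimal solution and describes how the edges bought so far could be completed. Where the certificate is locally a tree, we exchange our edges for its edges one for one. Where it has a short cycle, we delete an edge of the cycle, and this saving pays for a cruder construction nearby. The algorithm never learns which of the two cases it is in.

Several ingredients come from earlier work. We use the tree spanners of Dragan and K\"ohler~\cite{DK}, ball growing~\cite{Awe}, exponential shifts~\cite{MPVX} and greedy pruning~\cite{ADDJS}. The need to merge parallel strands of points before they are connected also arises in~\cite{dB}. Our way of measuring distance by projections resembles the distance formula of Bestvina~\etal~\cite{BBF}.

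Section~\ref{sec:cert} introduces certificates. Section~\ref{sec:propose} proposes edges for one scale, and Section~\ref{sec:buy} decides which to buy. Section~\ref{sec:min} solves Problems~\ref{problem:2} and~\ref{problem:1}, and Section~\ref{sec:hard} proves the lower bound.

\section{Levels and Certificates}\label{sec:cert}

Until the proof of Theorem~\ref{thm:promise} is complete, we assume $t^*\le t\le 2n^2$ and fix an optimal graph $H^*=G\cup S^*$. Choose a constant $\alpha\le\varepsilon/1002$ such that $1/\alpha$ is an integer, and set
\[
q=\lceil n^{\alpha^2}\rceil,\qquad p=1+\alpha,\qquad Q=q^{600/\alpha},\qquad \ell=q^{27},\qquad g=q^{90}.
\]
We make no attempt to optimise these exponents. We assume that $n$ is large in terms of $\alpha$, since otherwise we can use brute force. In particular, every polylogarithmic quantity below is less than $q$. We use two known facts. The first is the standard girth bound.

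\begin{fact}\label{fact:girth}
A multigraph with $N$ vertices and no cycle of length at most $2j$ has at most $N^{1+1/j}+N$ edges.
\end{fact}

\begin{fact}[Dragan and K\"ohler~\cite{DK}]\label{fact:DK}
Suppose that a connected unweighted graph with $N$ vertices has a tree decomposition in which each bag lies in a ball of radius $\rho$. Then, given only the graph, one can compute in polynomial time a spanning tree in which the ends of every edge of the graph are at distance at most $2\rho\log_2N$.
\end{fact}

Our algorithm loses a factor of $q^{O(1)}$ at each scale. To stop these losses from compounding, we measure lengths in a different metric. Let $w$ be the shortest path metric of the complete graph on $V$ with edge lengths $d(u,v)^p$. H\"older's inequality gives $d\le n^\alpha w^{1/p}$, and a second application gives the following.

\begin{observation}\label{obs:holder}
A simple path whose $w$-length is at most $y^p$ has length at most $n^{2\alpha}y$.
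\end{observation}

Let $s_i=s_0Q^i$ and $\Delta_i=t^2s_i$, where $\Delta_0$ is less than the smallest distance. The \emph{demands} of \emph{level} $i$ are the pairs at distance at most $s_i$. During level $i$ we measure $w$ in units of $\Delta_i^p$.

The \emph{state} of the algorithm consists of the set $S$ of bought edges and two unweighted graphs $B\subseteq J$ on $V$, with hop distances $d_B$ and $d_J$. Informally, $B$ holds the pairs that we have already connected by a short path, and $J$ holds the pairs that we know to be close in a good solution. During level $i$, the graph $B$ contains all pairs at distance at most $s_{i-1}$, and $J$ contains all pairs at distance at most $ts_i$.

\begin{definition}
A \emph{certificate} consists of a family of nonempty subsets of $V$, called \emph{junctions}, and a set $X\subseteq V$ of \emph{hubs}. The hubs are partitioned into \emph{classes} so that hubs adjacent in $B$ are in the same class.

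The unweighted graph $\cH$ has a node for each point and each junction. Its edges are the edges of $B$, a \emph{class edge} between any two hubs of the same class, and an \emph{incidence} $(x,\beta)$ for each point $x$ of each junction $\beta$. We write $\delta$ for distance in $\cH$. The \emph{cost} of the certificate at level $i$ is
\[
|S|+\sum_\beta(|\beta|-1)+\bigl(\#\text{components of }B[X]-\#\text{classes}\bigr)+|\{e\in S^*:d(e)>\Delta_i\}|.
\]
\end{definition}

The cost is always at least $|S|$. When we add an edge to $B$ between hubs of different classes, we merge the classes. This also merges two components of $B[X]$, so \emph{adding edges to $B$ never increases the cost}. For the same reason, neither does creating a hub.

\begin{definition}
A certificate is \emph{$(L,\omega)$-valid} at level $i$ if the following hold.
\begin{itemize}
\item[(V1)] The ends of each edge of $B$ are joined in $G\cup S$ by a path of $w$-length at most $\omega$. Each junction and each edge of $J$ has $w$-diameter at most $\omega$.
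\item[(V2)] We have $\delta(u,v)\le L$ whenever $uv\in J$, or $u$ and $v$ are at distance at most $\Delta_i$ in $H^*$.
\item[(V3)] For each edge $xy$ of $H^*$ with $d(x,y)\le\Delta_i$, either $d_J(\{x,y\},X)\le L$, or $\cH$ has a path from $x$ to $y$ all of whose points are within $d_J$-distance $L$ of $\{x,y\}$.
\end{itemize}
Level $i$ is \emph{finished} if there is a $(q^{200},q^{200})$-valid certificate and $d_B(u,v)\le q^{200}$ for every demand $uv$.
\end{definition}

The empty state finishes level $0$, with an empty certificate of cost at most $k$.

\subsection{Removing short cycles}

Call a certificate \emph{saturated} if no incidence lies on a cycle of $\cH$ of length at most $\ell$, and different classes are at distance more than $\ell$. In particular, each junction then contains at most one hub.

To \emph{freeze} a path or cycle of $\cH$, we make all of its points hubs. Then, for each junction on it in turn, we merge the classes of its two neighbours on the path or cycle, and remove one of these neighbours from the junction. To \emph{saturate}, we freeze offending cycles, and offending paths between classes, until none is left. This will be the only way in which hubs are created, and hubs are never destroyed. Let $\sigma$ be the total number of cycles frozen so far.

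\begin{lemma}\label{lem:saturate}
Saturating turns an $(L,\omega)$-valid certificate into a $(2L,\omega)$-valid one. Freezing a path does not increase the cost, and freezing a cycle decreases it by at least one. At all times $|X|\le2(\ell+1)\sigma$.
\end{lemma}

\begin{proof}
Processing a junction removes one incidence and merges at most two classes, so it does not increase the cost. When we reach the last junction of a cycle, its two neighbours are already in one class, so the cost drops.

If an incidence $(x,\beta)$ is removed, then $x$ is a hub, and from then on $\beta$ always contains a hub of the same class. Hence distances at most double, which gives (V2). A path that used the incidence passes through a hub, which gives (V3).

Freezing a cycle increases the number of classes by at most one, and freezing a path decreases it. No other operation in this paper increases it. So at most $2\sigma$ paths and cycles have been frozen, and each created at most $\ell+1$ hubs.
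\end{proof}

\subsection{Starting a new level}

Suppose that level $i$ is finished, and measure $w$ in the units of level $i+1$. Give each edge of $B$ the length $\zeta=q^{200}/Q^p=q^{-400}/Q$. Call an edge $e$ of $H^*$ \emph{new} if $\Delta_i<d(e)\le\Delta_{i+1}$, and give it the length $(d(e)/\Delta_{i+1})^p$. The algorithm adds the new edges of $G$ to $B$. It then defines
\begin{itemize}
\item $B'$ as the set of pairs at weighted distance at most $10\ln n$ in this graph, and
\item $J'$ as the union of $B'$, the pairs with $d_J\le q^{200}$, and the pairs at distance at most $ts_{i+1}$.
\end{itemize}
Note that $B'$ contains all demands of level $i$.

\begin{lemma}\label{lem:level}
The state $(S,B',J')$ has a saturated $(L,L)$-valid certificate at level $i+1$, where $L=O(\log n)$, and the cost does not increase.
\end{lemma}

\begin{proof}
Give the old incidences length $\zeta$. Turn each new edge of $S^*$ into a junction whose two incidences have the length of that edge. This does not change the cost. Apart from class edges, to which we give length zero, these lengths are upper bounds on $w$.

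Every pair that (V2) must cover is now joined by a walk of length at most $3$. Indeed, a path of $H^*$ of length at most $\Delta_{i+1}$ splits into new edges, whose lengths sum to at most $1$, and at most $3Q$ subpaths of length at most $\Delta_i$. Each subpath is replaced by at most $q^{200}$ edges of length $\zeta$. A pair with $d_J\le q^{200}$ needs at most $q^{400}$ such edges, and the edges of $B'$ need no attention.

Ignore the class edges, and partition the nodes by exponential shifts~\cite{MPVX}. That is, each point $c$ draws an independent exponential variable $\xi_c$ of mean one, and each node joins the cell of the point $c$ that minimises its distance to $c$ minus $\xi_c$. Each cell is spanned by a shortest path tree. With high probability every $\xi_c$ is at most $3\ln n$. By memorylessness, the number of points that come within $6$ of the minimum for a given node has a geometric tail. So there is an outcome in which all trees have depth at most $3\ln n+1$, and the ball of radius $3$ about each point meets $O(\log n)$ cells.

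Consider a tree with $a\ge1$ junctions and $b$ maximal subtrees of points. It contains $a+b-1$ incidences. Merge its junctions into one, and keep only one of these incidences for each subtree. Incidences outside the trees are kept. The cost does not increase, and (V1) holds with $\omega=O(\log n)$. Each subtree is a clique in $B'$, so a deleted incidence $(x,\beta)$ can be replaced by a path $x,x',\beta$ with $xx'\in B'$. This gives (V3) with $L=2$.

Any two nodes of a cell are now within four hops. Cut one of the walks above at its hubs. Each piece without class edges meets $O(\log n)$ cells, so its ends are $O(\log n)$ hops apart. After saturating, all hubs on the walk are therefore in one class, and we can jump from the first to the last. This gives (V2).
\end{proof}

\section{Proposing Edges}\label{sec:propose}

At each level we first compute a set $T$ of \emph{proposed} edges, in a constant number of rounds. Each round has a parameter $L$. It starts at a sufficiently large multiple of $\log n$, at least $100\log_2n$, and is replaced by $L^{22}$ after each round. Let $a=2L$. Within a round, $B$ and $J$ include the edges proposed in earlier rounds.

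A round groups the remaining demands into clusters. Pick an end of a remaining demand, and let $m(r)$ count the remaining demands with an end within $d_J$-distance $r$ of it. There is an $r=O(aq\log n)$ with $m(r+2a+2)\le(1+1/q)\,m(r)$. The $m(r)$ demands form a \emph{cluster}, the other demands counted by $m(r+2a+2)$ are postponed to the next round, and we repeat. At most a $1/q$ fraction of the demands is postponed, so there are $O(1/\alpha^2)$ rounds and $L$ remains polylogarithmic.

For a cluster, let $W$ be the set of points within $d_J$-distance $a$ of an end of one of its demands. These sets are disjoint for different clusters of a round.

\subsection{The construction in one cluster}

Partition $W$ into \emph{blocks}, the classes of the relation $d_B\le q^2$. If this is not an equivalence relation, or a later step is undefined, we propose nothing for the cluster. Two points of $W$ \emph{touch} if $d_J\le4a$.

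We merge the blocks into \emph{groups}, starting with one group per block. A group $A$ \emph{sees} a block $P$ if $d_J(A,P)\le a$. For each such $P$, each $x\in P$ and each $u\in A$, we store a number $f_x(u)$. It estimates the distance from $x$ to the point where a good path from $u$ would enter $P$. Initially $f_x(u)=d_B(x,u)$ if $A=P$. Otherwise $f_x(u)=d_B(x,x_0)$, for a fixed $x_0\in P$ with $d_J(x_0,A)\le a$. For $u,v$ in the same group, let
\[
\hat D(u,v)=\max\Bigl\{w(u,v),\ \max_x|f_x(u)-f_x(v)|\Bigr\}.
\]
We merge two groups $A$ and $A'$ whenever one of the following rules applies.
\begin{itemize}
\item[(R1)] A demand of the cluster joins $A$ to $A'$.
\item[(R2)] There are three touching pairs $(u_j,v_j)\in A\times A'$ such that the points $u_j$ are pairwise more than $L^5$ apart under $\hat D$.
\end{itemize}
Existing estimates are kept. Suppose that only one of the two groups sees the block of $x$. Then all points of the other group receive the same value of $f_x$. For (R1), it is the value at the seeing group's end of the demand. For (R2), it is the median of the values at the seeing group's ends of the three pairs.

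When no rule applies, we treat each group $A$ separately. A \emph{chain} is a sequence of points of $A$ in which consecutive points lie in the same block or have $d_J\le2L^6$. Let $\tau=L^{14}$. Define a graph $F$ on $A$ by joining $u$ to $v$ if some chain from $u$ to $v$ stays within $\hat D$-distance $\tau$ of $u$. Contract the blocks, and apply Fact~\ref{fact:DK}. For each edge of the resulting tree, we propose one corresponding edge of $F$. Every proposed edge has $w$-length at most $\tau$.

After the last round, we add to $T$ every demand that still has $d_{B\cup T}>q$.

\subsection{Proof of correctness}

We call a cluster \emph{clean} if no hub, and no end of a rogue edge from an earlier round, is within $d_J$-distance $2q^2$ of its demands. A proposed edge is \emph{rogue} if it comes from a cluster that is not clean. The analysis pretends that all other proposed edges have been bought and added to $B$ and $J$, and ignores the rogue ones. We show by induction that this state has a saturated $(L,L)$-valid certificate at the start of each round. Near a clean cluster, it agrees with the graphs used by the algorithm.

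Fix a clean cluster. Its set $W$ has $\delta$-diameter less than $q^2$. Consider the subgraph of $\cH$ induced by the ball of radius $q^3$ about a point of $W$. Its cycle space is generated by cycles of length at most $2q^3+1\le\ell$, so all of its incidences are bridges. Contracting its other edges gives a tree $\cT$.

If two points of $W$ lie in the same node of $\cT$, then a shortest path between them has no incidence. It is also too short to reach a hub, so it lies in $B$. Hence the blocks are well defined, each block is the set of points of $W$ in one node of $\cT$, and $\delta=d_B$ within a block. We identify a block with its node.

For $u,v\in W$, let $[u,v]$ be the path between them in $\cT$. Its \emph{stops} are $u$, $v$ and the points of its incidences. The \emph{gate} $\pi_P(u)$ is the point at which paths from $u$ enter the node of the block $P$; it is $u$ itself if $u\in P$. If $\pi_P(u)\ne\pi_P(v)$, then a shortest path from $u$ to $v$ visits both gates. Define the pseudometric
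\[
D(u,v)=\max\Bigl\{w(u,v),\ \max_P\delta(\pi_P(u),\pi_P(v))\Bigr\}.
\]
By (V1) and (V2), touching points have $\delta\le L^3$ and $D\le L^3$.

Let $uv$ be a demand of the cluster. Every point on the shortest path from $u$ to $v$ in $H^*$ is within distance $ts_i$ of both $u$ and $v$, and hence within $d_J$-distance $1$. By (V3), there is a simple path from $u$ to $v$ in $\cH$ whose points are all within $d_J$-distance $a$ of both ends. We call it the \emph{route} of the demand. It has the same incidences as $[u,v]$, and by (V2) there are at most $L$ of them.

The \emph{frame} of a group $A$ is the following graph. Its nodes are the blocks of $A$ and the blocks met by the routes of the cluster's demands inside $A$. It has an edge for each passage $x,\beta,y$ of such a route through a junction. Suppose that the frame is connected, and let $u,v\in A$. Then $[u,v]$ uses only incidences of these routes, so:
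\begin{itemize}
\item[(F1)] Every stop of $[u,v]$ lies in $W$, within $d_J$-distance $a$ of $A$. In particular, $\pi_P$ is constant on $A$ unless $A$ sees $P$.
\item[(F2)] Consecutive stops share a block or a junction. Hence any two stops satisfy $D\le L\delta$.
\end{itemize}

The first step is to show that errors in the estimates do not build up, however many merges there are.

\begin{lemma}\label{lem:estimates}
At all times, every frame is connected, and $|f_x(u)-\delta(x,\pi_P(u))|\le aL$ for every stored value with $x\in P$. Consequently $|\hat D-D|\le L^3$ within each group.
\end{lemma}

\begin{proof}
The consequence follows because gates that differ on a group are stops, and so lie in $P$. Initially, a shortest path from $A\ne P$ to $x_0$ has length at most $aL$ and visits the gate, so the claim holds.

For (R1), the route of the demand connects the two frames. If one group does not see $P$, then the route avoids $P$. So both ends of the demand have the same gate, and this is the gate of that whole group.

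For (R2), fact (F2) shows that the points $u_j$ are pairwise more than $2L^3$ apart under $\delta$. So no node of $\cH$ lies on shortest paths for two of the three pairs. If the frames had no block in common, then their subtrees of $\cT$ would be disjoint or would meet in a single junction. All three paths would then pass through one junction, a contradiction. So the merged frame is connected.

Now suppose that one group does not see $P$, so that it has a single gate $y$. The two ends of a pair can have different gates only if its shortest path visits $y$, which happens for at most one pair. So two of the three estimates are within $aL$ of the correct value, and hence so is their median.
\end{proof}

From now on the groups are final. Since (R2) does not apply, different groups run alongside one another only briefly.

\begin{lemma}\label{lem:overlap}
Let $A\ne A'$ be groups. The points of $A$ that touch $A'$ are covered by two $D$-balls of radius $2L^5$. For every block $P\not\subseteq A$, the set $\pi_P(A)$ has $\delta$-diameter at most $L^6$.
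\end{lemma}

\begin{proof}
The first claim follows from (R2) and Lemma~\ref{lem:estimates}. Suppose that $\pi_P(A)$ has more than one point. By (F1), each of its points touches a point of $A$, which therefore touches the group of $P$. So $\pi_P(A)$ is covered by two sets of $\delta$-diameter at most $6L^5$. The group $A$ is connected by touching pairs and by blocks other than $P$. The gate moves by at most $L^3$ across the former, and does not move within the latter. So the diameter is at most $12L^5+L^3\le L^6$.
\end{proof}

Next we show that the proposed edges serve every pair whose path in $\cT$ is small under $D$.

\begin{lemma}\label{lem:serve}
Let $u,v\in A$, and suppose that all stops of $[u,v]$ are within $D$-distance $\tau/2$ of $u$. Then $d_{B\cup T}(u,v)\le L^{17}$, and every stop is within $d_{J\cup T}$-distance $2L^{17}$ of $u$. In particular, this applies to every demand of the cluster.
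\end{lemma}

\begin{proof}
Take a simple path in the frame from the block of $u$ to the block of $v$, and list $u$, the ends of its edges, and $v$. Since no block is repeated, the path can leave $[u,v]$ only by stepping from a junction to a block and straight back. So the list contains all stops, and each of its other points shares a junction with a stop.

Replace each listed point outside $A$ by a point of $A$ within $d_J$-distance $a$. The result is a chain: the ends of a frame edge have $d_J\le2a$, and Lemma~\ref{lem:overlap} covers the visits to blocks outside $A$. The chain stays within $\hat D$-distance $\tau$ of $u$, so all of its points are equal or adjacent to $u$ in $F$. By (F2), we have shown in particular that
\begin{equation}\label{eq:adjacent}
\text{distinct points of $A$ with $\delta\le5L^7$ are adjacent in $F$.}
\end{equation}
It remains to prove that every edge of $F$ has $d_{B\cup T}\le L^{17}$.

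By~\eqref{eq:adjacent}, the contracted graph $F$ is connected. We give it a tree decomposition indexed by $\cT$. Put each block of $A$ in its own bag, and for each edge $uv$ of $F$, put the blocks of $u$ and $v$ in all bags along $[u,v]$. Suppose that a node $y$ lies on $[u,v]$, where the chain for this edge starts at $u$. The chain must cross $y$, so it has a point $z$ within $\delta$-distance $2L^7$ of $y$, and $z$ is equal or adjacent to $u$. If $y$ is a block of $A$, then $z$ lies in $y$ or is adjacent to its gate, by~\eqref{eq:adjacent}. Otherwise any two such points $z$ have $\delta\le5L^7$, by Lemma~\ref{lem:overlap}, and so are equal or adjacent. Thus every bag has diameter at most $6$.

By Fact~\ref{fact:DK}, an edge $uv$ of $F$ closes a cycle of blocks with $m\le12\log_2n$ proposed edges. Let the cycle enter a block $P$ at $x$ and leave it at $x'$. Follow the rest of the cycle from $x'$ to $x$. The gate $\pi_P$ does not move within other blocks, and moves by at most $2\tau$ across each edge of $F$. So $d_B(x,x')\le2\tau(m+1)$, and $d_{B\cup T}(u,v)\le2\tau(m+1)^2+m\le L^{17}$.
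\end{proof}

We can now pay for the proposed edges of a clean cluster exactly.

\begin{lemma}\label{lem:exchange}
Suppose that a clean cluster proposes $b$ edges. Then we can delete $b$ incidences at points of $W$, without emptying a junction, so that each deleted incidence $(x,\beta)$ has a detour of length at most $L^{20}$. The detour uses edges of $B\cup T$ and remaining incidences at points of $W$, and stays within $d_{J\cup T}$-distance $L^{20}$ of $x$.
\end{lemma}

\begin{proof}
The incidences on the routes form a forest on the blocks and the junctions of the routes. By Lemma~\ref{lem:estimates}, each group lies in one component of this forest. Contract each group to a node, and call the resulting multigraph $\Gamma$. It has the same edges and the same number of components as the forest, and $b$ fewer nodes. So a spanning forest of $\Gamma$ omits exactly $b$ incidences.

We represent each junction of $\Gamma$ by its own node of $\cT$. We represent a group by the subtree spanned by its frame, together with its neighbours in $\Gamma$. These subtrees define a tree decomposition of $\Gamma$. Routes have at most $L$ incidences, so the bag of a node $y$ lies within distance $L$ of the junction or group containing $y$. By Fact~\ref{fact:DK}, there is a spanning forest in which every omitted incidence closes a cycle of length $m\le L^2$. We delete the omitted incidences.

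Fix one such cycle. It enters each of its groups $A$ at a point $x_A$ and leaves at a point $y_A$. The incidences of the cycle and the paths $[x_A,y_A]$ form a closed walk in $\cT$, which uses every incidence an even number of times. So each stop of $[x_A,y_A]$, other than its ends, is also a stop for another group of the cycle. By (F1) and Lemma~\ref{lem:overlap}, the stops of $[x_A,y_A]$ are covered by $2m+2$ balls of $D$-radius $3L^5$.

Consecutive stops have $\delta\le L^8$. This is clear across a junction, and follows from Lemma~\ref{lem:overlap} across a block outside $A$. For a block $P\subseteq A$, follow the rest of the cycle from $y_A$ to $x_A$. The gate $\pi_P$ moves by at most $2$ across each junction and at most $L^6$ across each group, so by at most $L^8$ in total. By (F2), the set of stops has $D$-diameter at most $(2m+2)(6L^5+L^9)\le\tau/2$. Lemma~\ref{lem:serve} now joins $x_A$ to $y_A$ by at most $L^{17}$ edges of $B\cup T$. These paths and the remaining incidences of the cycle form the detour.

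Finally, we claim that the paths $[x_A,y_A]$ are connected to one another through shared stops. Otherwise, split the groups of the cycle into two families with no stop in common. Take the incidences of the paths of the first family, and the incidences of the cycle at its groups. Each occurs an even number of times in this collection. However, some junction of the cycle lies between the two families, and an odd number of the collected incidences are at this junction. This proves the claim. By Lemma~\ref{lem:serve}, the whole detour is within distance $4mL^{17}+L^{17}\le L^{20}$ of $x$.
\end{proof}

We combine the rounds into the main result of this section.

\begin{lemma}\label{lem:propose}
Every demand has $d_{B\cup T}\le q$. After adding $T$ to $J$, but not to $S$ or $B$, there is a saturated $(q^3,q)$-valid certificate, and the cost has not increased. Moreover, $T$ splits into \emph{sound} edges, which are distinct junctions of the certificate, and \emph{unsound} edges, whose ends are within $d_J$-distance $q^3$ of a hub.
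\end{lemma}

\begin{proof}
The sets $W$ of a round are disjoint, so we can apply Lemma~\ref{lem:exchange} to all of its clean clusters at once. The cost is unchanged and the certificate is $(L^{21},L^{21})$-valid. Saturating completes the induction over the rounds. By Lemma~\ref{lem:serve}, the demands added to $T$ at the end come from clusters that are not clean, so they are rogue.

Now undo the pretence. Remove each proposed edge that is not rogue from $S$ and $B$, and make it a junction instead. If both of its ends are hubs, then we drop it: a class edge replaces it, and $B[X]$ gains at most one component. The cost does not increase. Saturate again. The edges that survive as junctions are sound, and the others have hubs at both ends.

It remains to treat the rogue edges. Let $J_0$ be $J$ with all proposed edges that are not rogue. Consider a cluster that is not clean, and a point within distance $q^2$ of it in the graph $J$ of its round. Walking to the nearest hub or earlier rogue edge, and using induction over the rounds, shows that this point is within distance $O(q^2)$ of a hub in $J_0$. So it is within $\delta$-distance $q^3/3$ of a class, and this class is unique by saturation.

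The ends of a rogue edge are joined by a path of such points, whose edges lie in $J_0$ or are earlier rogue edges. By saturation and induction, the class is the same along the whole path. So the ends of the edge have $\delta\le q^3$, and we may add it to $J$.
\end{proof}

\section{Buying Edges}\label{sec:buy}

The unsound edges have not been paid for, and the algorithm cannot recognise them. We first show that a sufficiently sparse set of edges near the hubs is almost free. We then show how to enforce this sparsity.

A \emph{zone} is a connected component of $J$. The zones do not change during a level. For a zone $Z$, let $\nu(Z)$ be the largest number of hubs in $Z$ that are pairwise more than $s_{i-1}$ apart. Any set of hubs in $Z$ that is independent in $B$ has size at most $\nu(Z)$.

To \emph{prune} a list of pairs, we scan it and keep a pair if its ends are more than $g$ hops apart in the union of $B$ and the pairs kept so far. No kept pair lies on a cycle of length at most $g$ in the final union. To \emph{absorb} a set $Y$ of pairs, we add $Y$ to $S$, replace $B$ by the set of pairs with $d_{B\cup Y}\le g$, and add the new $B$ to $J$.

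\subsection{Edges near the hubs}

Given $Y$ and $r$, an \emph{$m$-trail} is a walk consisting of $m$ distinct edges of $Y$, in which consecutive ones are joined by a path of at most $2r$ edges of $B$. Two trails are \emph{disjoint} if their edges of $Y$ have no end in common.

\begin{lemma}\label{lem:absorb}
Consider an $(L,\omega)$-valid certificate and a set $Y$ of pairs. Let $h\ge q$, $r=2Lh\le\ell$ and $m\le q^7$. Suppose that:
\begin{itemize}
\item[(a)] different classes are at $\delta$-distance more than $10r$;
\item[(b)] the ends of each edge of $Y$ are within $d_J$-distance $h$ of each other and of $X$;
\item[(c)] no edge of $Y$ lies on a cycle of length at most $g$ in $B\cup Y$;
\item[(d)] each zone $Z$ contains at most $2q\,\nu(Z)$ pairwise disjoint $m$-trails.
\end{itemize}
Then after absorbing $Y$ there is an $(Lr,gh\omega)$-valid certificate, and the cost increases by at most $\sum_Z\lfloor q^{-30}\nu(Z)\rfloor$.
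\end{lemma}

\begin{proof}
Let $K=q^{40}$. Let $N_X$ be a maximal set of hubs that are pairwise more than $K$ apart in $B[X]$. Let $N$ be a maximal set of ends of $Y$ that are more than $r$ from each other and from $X$ in $B$. Move each end of $Y$ to a point of $N$ within $d_B$-distance $r$, or else to a hub within distance $r$ and from there to a point of $N_X$ within distance $K$ in $B[X]$. This turns $Y$ into a multigraph $\Gamma$ on $N\cup N_X$. By (c), its girth is more than $g/3K$. By (a) and (b), all nodes in a component of $\Gamma$ have the same nearest class.

Take a maximal set of nodes that are pairwise more than $K$ apart in $\Gamma$, and partition $\Gamma$ into their Voronoi cells. Each cell induces a tree of radius at most $K$, and becomes a clique of the new graph $B$. An edge of $\Gamma$ between different cells is called a \emph{crossing} edge.

\emph{The new certificate.} Fix a shortest path forest in $\cH$ directed towards $X$. The path from a point $u\in N$ has length at most $r/2$, so it contains an incidence. Delete the first one, $(x_u,\beta_u)$. The points $x_u$ are distinct, since $d_B(u,x_u)\le r/2$. For each cell without a point of $N_X$, add a junction consisting of one of its points and the nearest hub.

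Each $x_u$ is now within three hops of the class nearest to $u$. From $\beta_u$ we can follow the forest until we reach either a hub or some $x_{u'}$, and in both cases we get to the same class. So every deleted incidence has a detour of length at most $r$, which gives (V2). Each $x_u$ is within $d_J$-distance $r+h$ of a hub, which gives (V3). Condition (V1) is immediate.

\emph{The cost.} We buy $|N|+|N_X|-\#\text{cells}+\#\text{crossing edges}$ edges, delete $|N|$ incidences, and add one junction of size two for each cell without a hub. Adding the cliques on the cells to $B$ merges no classes, and leaves at most one component of $B[X]$ for each cell with a hub. The other new edges of $B$ do not increase the cost. So the increase is at most
\[
\bigl(|N_X|-\#\text{old components of }B[X]\bigr)+\#\text{crossing edges}.
\]
This is a sum of integers, one for each zone. Fix a zone and write $\nu=\nu(Z)$.

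If a point of $N_X$ shares its component with another, then it starts a shortest path of $B[X]$ with $\lfloor K/3\rfloor$ edges. Alternate points of all these paths form an independent set. So the first term is at most $7\nu/K$.

Contracting the cells gives a multigraph of girth more than $g/9K^2>2\lceil\log_2n\rceil$. By Fact~\ref{fact:girth}, there are at most three crossing edges for each cell that meets one. Such a cell contains a path with $\lfloor K/3\rfloor$ edges, and hence at least $K/7m$ vertex-disjoint paths with $m$ edges. In the whole zone, at most $\nu$ of these paths meet $N_X$, and the others give disjoint $m$-trails. By (d), there are at most $63qm\nu/K$ crossing edges. The two terms sum to at most $q^{-30}\nu$.
\end{proof}

\subsection{Finishing the level}

The algorithm finishes the level in three steps.
\begin{enumerate}
\item Prune $T$ to obtain $T_1$, and fix a shortest path in $B\cup T_1$ for each connected pair of points. A \emph{tangle} is a cyclic sequence of at most $2/\alpha^2$ of these paths with the following properties. Each path has at most $q^{14}$ edges, each ends within $d_J$-distance $3q^3$ of the start of the next, and at least $q^7$ edges of $T_1$ occur an odd number of times in total. \emph{Discard} every edge of $T_1$ that occurs an odd number of times in some tangle.
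\item Absorb the set $T_2$ of edges of $T_1$ that were not discarded.
\item Choose a maximal set of \emph{centres} among the ends of the discarded edges, pairwise more than $3q^{15}$ apart in $J$. Let $c(u)$ be the centre nearest to $u$. For each discarded edge $uv$, list the pairs $u\,c(u)$, $c(u)c(v)$ and $c(v)\,v$. Prune this list, and absorb the result.
\end{enumerate}

\begin{lemma}\label{lem:finish}
These steps finish the level, and increase the cost by at most $2\sum_Z\lfloor q^{-30}\nu(Z)\rfloor$.
\end{lemma}

\begin{proof}
Start with the certificate of Lemma~\ref{lem:propose}. We first show that every tangle contains an unsound edge. Otherwise, replace each edge of $T_1$ in the tangle by the path through its junction, and close each gap by a path of $\cH$ of length at most $3q^6$. This gives a closed walk of length at most $\ell$, so by saturation it uses each incidence an even number of times. Hence the junction of every odd edge lies on one of the closing paths. These have total length less than $q^7$, a contradiction. It follows that the ends of every discarded edge are within $d_J$-distance $q^{15}$ of a hub.

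For Step 2, first move the sound edges of $T_2$ into $S$ and $B$, and delete their junctions. This leaves the cost unchanged, and at most halves distances. We apply Lemma~\ref{lem:absorb} to the unsound edges of $T_2$, with $L=h=q^3$, $r=2q^6$ and $m=q^7$. We may use the powered graph from Step 2 in place of the one in the lemma, since each cell has diameter at most $6K^2\le g$ even when counted in the original edges. Conditions (a) to (c) hold, so it remains to check (d).

Take a maximal set of hubs in $Z$ that are pairwise more than $s_{i-1}$ apart. Each end of a trail is within $d_J$-distance $q^3+1$ of one of them. So a family of disjoint trails defines a multigraph on at most $\nu(Z)$ vertices. Suppose that it has a cycle of length at most $2/\alpha^2$. Each trail has at most $q^{14}$ edges. Since $T_1$ is pruned, the trail and the fixed shortest path between its ends use each edge of $T_1$ with the same parity. These shortest paths therefore form a tangle, in which the unsound edges of the trails occur an odd number of times. But these edges were not discarded, a contradiction. Fact~\ref{fact:girth} now gives (d).

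After saturating, the certificate is $(q^{10},q^{94})$-valid. For Step 3 we apply Lemma~\ref{lem:absorb} with $L=q^{10}$, $h=q^{16}$, $r=2q^{26}$ and $m=1$. The hubs nearest to different centres are distinct and not adjacent in $B$, so a zone $Z$ has at most $\nu(Z)$ centres. Every listed pair contains a centre, which gives (d). The resulting certificate is $(q^{200},q^{200})$-valid.

Finally, each demand is joined by at most $qg$ edges of the old graph $B\cup T_1$. Each of these is joined by at most three edges of the final graph $B$.
\end{proof}

\section{Minimising the Dilation}\label{sec:min}

We run levels $1,2,\ldots$ until every pair is a demand. It remains to show that the frozen cycles pay for the increases in Lemma~\ref{lem:finish}.

\begin{theorem}\label{thm:promise}
For any fixed $\varepsilon>0$, Problem~\ref{problem:2} can be solved in polynomial time.
\end{theorem}

\begin{proof}
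Consider a pair with $s_{i-1}<d(u,v)\le s_i$. Once level $i$ is finished, it is joined in $G\cup S$ by a path of $w$-length at most $q^{400}$ units. By Observation~\ref{obs:holder}, its dilation is at most $n^{2\alpha}q^{400}Q\,t^2=O(n^\varepsilon t^2)$.

Now let $X$ and $\sigma$ take their final values, which can only increase the numbers $\nu(Z)$. Let $\nu_i$ be the largest number of hubs that are pairwise more than $s_{i-1}$ apart. Different zones of level $i$ are more than $s_{i-1}$ apart, so $\sum_Z\nu(Z)=\nu_i$. At the start of the level, each edge of $J$ has $w$-length $O(\log n)$. Since $t\le2n^2$, each zone has diameter at most $n^7s_i\le s_{i+j}$, for a constant $j$. So at least $\nu_{i+j+1}$ zones contain a hub.

For $\nu\ge1$ we have $\lfloor q^{-30}\nu\rfloor\le2q^{-30}(\nu-1)$. Hence level $i$ increases the cost by at most $4q^{-30}(\nu_i-\nu_{i+j+1})$. This sum telescopes, and by Lemma~\ref{lem:saturate} the total increase is at most
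\[
4q^{-30}(j+1)|X|\le8q^{-30}(j+1)(\ell+1)\,\sigma\le\sigma.
\]
The frozen cycles decrease the cost by at least $\sigma$, and the initial cost is at most $k$. Therefore $|S|\le k$.

We analyse the running time. The algorithm uses only $S$, $B$, $J$ and $w$, and never the certificate. The number of levels is logarithmic in the spread, and hence polynomial in the input size.\footnote{We treat the numbers $d(u,v)^p$ as exact. Rounding them up by at most a constant factor affects only the constants.} All tangles of a level can be listed in $n^{O(1/\alpha^2)}$ time, and every other step takes polynomial time.
\end{proof}

We return to Problem~\ref{problem:1}. Run the algorithm of Theorem~\ref{thm:promise} for each power of two $t\le2(k+1)$, and ignore any run that buys more than $k$ edges. Also run the $2(k+1)$-approximation of Gudmundsson and Wong~\cite{GW}, and return the best solution found. If $t^*\le k+1$, then some value of $t$ lies between $t^*$ and $2t^*$. Otherwise $2(k+1)t^*\le2(t^*)^2$. This yields:

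\begin{theorem}\label{thm:main}
For any fixed $\varepsilon>0$, there is a deterministic polynomial time algorithm that, given a metric graph $G$ and an integer $k$, adds at most $k$ edges to $G$ and achieves dilation $O(n^\varepsilon(t^*)^2)$.
\end{theorem}

If $G$ is empty and $k\ge n-1$, we can also try the minimum spanning tree, whose dilation is at most $n-1$. The better of the two solutions has approximation ratio $O(\min\{n^\varepsilon t^*,\,n/t^*\})$, which gives:

\begin{theorem}\label{thm:sqrt}
For any fixed $\varepsilon>0$, there is a polynomial time $O(n^{1/2+\varepsilon})$-approximation for the minimum dilation graph with at most $k$ edges on $n$ points of any metric space, for every $k\ge n-1$.
\end{theorem}

\section{The Exponent 2 Cannot Be Improved}\label{sec:hard}

We give a reduction from graph colouring to show that the square in Theorem~\ref{thm:main} is necessary.

\begin{theorem}\label{thm:hard}
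For every integer $t\ge40$, it is \textsc{NP}-hard to distinguish instances of Problem~\ref{problem:1} with $t^*\le3t+1$ from those with $t^*>t^2/10$. Moreover, for any $0<\varepsilon<1$, no polynomial time algorithm achieves dilation $O(n^{\varepsilon/4}(t^*)^{2-\varepsilon})$ with $k$ edges, unless $\textsc{P}=\textsc{NP}$.
\end{theorem}

\begin{proof}
Take an instance of $3$-colouring, and join all of its vertices to a new triangle. The resulting graph $\Psi$ is $3$-connected, and is $6$-colourable if and only if the instance is $3$-colourable. In the product $\Psi\times K_6$, the vertices $(u,a)$ and $(v,b)$ are adjacent if $uv\in\Psi$ and $a\ne b$.

Let $\lambda=t^2$. Subdivide every edge of $\Psi$ and of $\Psi\times K_6$ into $\lambda$ unit edges. Call the first graph the \emph{base} and the second $G_0$, and let $\mathrm{pr}$ be the natural projection from $G_0$ to the base. We extend $\mathrm{pr}$ by the identity on the base. Join each point $x$ of $G_0$ to $\mathrm{pr}(x)$ by a link of length $t$, and let $d$ be the shortest path metric of the whole construction. The projection does not increase distances. The initial graph $G$ has only the edges of $G_0$, and $k$ is the number of base points.

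Suppose that $\Psi$ is $6$-colourable. A colouring selects a copy of the base inside $G_0$, and we link each base point to its copy. Adjacent base points are then at distance $2t+1$. Two points of $G_0$ with the same projection are at distance at most $3\lambda$ in $G_0$, so each link has dilation at most $3t+1$. Hence $t^*\le3t+1$.

Conversely, suppose that some solution has dilation $R\le\lambda/10$. The graph $G_0$ is connected, so the $k$ added edges form trees that each hang from one point of $G_0$. Let $\rho(z)$ be the root of the tree containing a base point $z$. If adjacent base points $z,z'$ have different roots, then the roots are within distance $R$ in $G_0$, and $z$ is within distance $R$ of $\mathrm{pr}(\rho(z))$.

We claim that every $z$ is within distance $R$ of $\mathrm{pr}(\rho(z))$. If not, remove from the base the ball of radius $R$ about this point. What remains is connected and contains a cycle, and by the previous paragraph all of it has the root $\rho(z)$. Split the cycle into two consecutive subdivided edges and a third arc. For each arc, the tree paths between its adjacent points form a subtree. These three subtrees meet pairwise, so they have a common point. Its projection is within distance $R$ of all three arcs, which is impossible.

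So for each vertex $v$ of $\Psi$, the root $\rho(v)$ is within distance $R$ of some vertex $(v,c(v))$. Let $z$ move along a subdivided edge from $u$ to $v$. Joining consecutive roots gives a walk in $G_0$ from $(u,c(u))$ to $(v,c(v))$, whose projection stays within distance $2R$ of $z$. The walk can meet vertices of $\Psi\times K_6$ only over $u$ at the start and over $v$ at the end. No two vertices over the same vertex of $\Psi$ are adjacent, so $(u,c(u))$ and $(v,c(v))$ are adjacent. Hence $c$ is a proper colouring.

The instance has $n=O(t^2|\Psi|)$ points. The second statement follows by taking $t$ to be a sufficiently large power of $|\Psi|$.
\end{proof}

\section{Concluding Remarks}

We showed that dilation $O(n^\varepsilon(t^*)^2)$ can be achieved in polynomial time without exceeding the budget, and that the exponent of $t^*$ is optimal. Together with~\cite{GW}, the approximation ratio for Problem~\ref{problem:1} is now $O(\min\{k,\,n^\varepsilon t^*\})$.

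Two questions remain. The first is whether the factor $n^\varepsilon$ can be replaced by a polylogarithmic function of $n$, or of $k$. The second is whether a similar guarantee can be obtained by a practical algorithm, since the exponent in our running time grows as $1/\varepsilon^2$.

\begin{thebibliography}{99}
\bibitem{ADDJS} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph and J. Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 1993.
\bibitem{Aronov} B. Aronov, M. de Berg, O. Cheong, J. Gudmundsson, H. Haverkort, M. Smid and A. Vigneron. Sparse geometric graphs with small dilation. \emph{Comput. Geom.}, 2008.
\bibitem{Awe} B. Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 1985.
\bibitem{BIS} M. B\u{a}doiu, P. Indyk and A. Sidiropoulos. Approximation algorithms for embedding general metrics into trees. \emph{SODA}, 2007.
\bibitem{Banik} A. Banik, F. V. Fomin, P. A. Golovach, T. Inamdar, S. Jana and S. Saurabh. Multivariate exploration of metric dilation. arXiv:2501.04555, 2025.
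\bibitem{dB} S. de Berg, J. Conradi, P. Kramer, A. Nusser and S. Wong. A sublinear approximation algorithm for minimum dilation trees in the plane. arXiv:2609.08990, 2026.
\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara. Constructing group actions on quasi-trees and applications to mapping class groups. \emph{Publ. Math. IH\'ES}, 2015.
\bibitem{BBGW} K. Buchin, M. Buchin, J. Gudmundsson and S. Wong. Bicriteria approximation for minimum dilation graph augmentation. \emph{ESA}, 2024.
\bibitem{DK} F. F. Dragan and E. K\"ohler. An approximation algorithm for the tree $t$-spanner problem on unweighted graphs via generalized chordal graphs. \emph{Algorithmica}, 2014.
\bibitem{EP} Y. Emek and D. Peleg. Approximating minimum max-stretch spanning trees on unweighted graphs. \emph{SIAM J. Comput.}, 2008.
\bibitem{Epp} D. Eppstein. Spanning trees and spanners. In \emph{Handbook of Computational Geometry}, 2000.
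\bibitem{FGG} M. Farshi, P. Giannopoulos and J. Gudmundsson. Improving the stretch factor of a geometric network by edge augmentation. \emph{SIAM J. Comput.}, 2008.
\bibitem{GW} J. Gudmundsson and S. Wong. Improving the dilation of a metric graph by adding edges. arXiv:2007.12350, 2020.
\bibitem{MPVX} G. L. Miller, R. Peng, A. Vladu and S. C. Xu. Improved parallel algorithms for spanners and hopsets. \emph{SPAA}, 2015.
\bibitem{NS} G. Narasimhan and M. Smid. \emph{Geometric Spanner Networks}. Cambridge University Press, 2007.
\bibitem{WN} C. Wulff-Nilsen. Computing the dilation of edge-augmented graphs in metric spaces. \emph{Comput. Geom.}, 2010.
\end{thebibliography}

\end{document}
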